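\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newtheorem{LEM}{Lemma}
\renewcommand{\theLEM}{\Alph{LEM}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-Strebel structures via overlapping pyramids]
{On existence of quasi-Strebel structures via overlapping pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give a short proof of the theorem of B.~Shapiro and G.~Tahar
on the existence of quasi-Strebel structures for meromorphic
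$k$-differentials. Away from the poles of order $-k$, the required level
function is the maximum of finitely many small pyramids whose bases cover the
surface. The argument works for every $k\ge 3$ and shows that the arithmetic
hypothesis previously imposed for odd $k$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $Y$ be a compact Riemann surface. A \emph{$k$-differential} on $Y$ is a
non-zero meromorphic section $\Psi$ of the $k$-th power of the canonical
bundle. We write $Cr_\Psi$ for the set of its zeros and poles, and we count
the order of a pole as negative.
\end{definition}

Near each point outside $Cr_\Psi$ there is a \emph{natural parameter}, that
is, a coordinate $W$ with $(dW)^k=\Psi$. It is unique up to
$W\mapsto \zeta W+c$ with $\zeta^k=1$. Lengths and angles always refer to the
flat metric $|dW|$. The \emph{trajectories} of $\Psi$ are the straight lines
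given locally by $\im W=\mathrm{const}$ for some natural parameter $W$.

Among quadratic differentials, those with almost all trajectories closed play
a distinguished role, see \cite{Str}. To extend this class to higher orders,
B.~Shapiro and G.~Tahar \cite{ST} allowed trajectories to break along finitely
many curves. They called the resulting objects quasi-Strebel structures and
proved the following result. (The definitions are recalled in
\S~\ref{sec:basic}. Known statements carry letters rather than numbers, and
references to \cite{ST} follow its arXiv version.)

\begin{THEO}[{\cite[Theorem 1]{ST}}]\label{th:ST}
A $k$-differential $\Psi$ with admissible singularities, $k>2$, has a
quasi-Strebel structure in each of the following cases:

\noindent{\rm (i)} $k$ is even;

\noindent{\rm (ii)} $k$ is odd and, up to a common factor, all periods of
$\sqrt[k]{\Psi}$ between singularities of order greater than $-k$ lie in
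$\bQ[e^{2\pi i/k}]$.
\end{THEO}

The proof in \cite{ST}, which is the only one we know of, uses the
classification of global trajectories and the holonomy of their density
domains to cut $Y$ into cylinders, triangles and trapezoids. Each tile is then
filled separately. For odd $k$ the tiles are first cut into triangles by a
theorem of R.~Kenyon \cite{Ke}, and this is where the condition on periods
comes from. Shapiro and Tahar expected arithmetic obstructions for odd $k$ and
asked for an exact criterion, see \cite[Problem~2]{ST}.

\medskip
The purpose of this note is to prove Theorem~\ref{th:ST} without any tiling.
The local condition imposed on a level function is preserved by taking maxima.
So we may put a small pyramid over every point, let the pyramids overlap, and
take the maximum of finitely many of them. No trajectory is followed beyond a
coordinate chart, and the only global fact we need is compactness. Periods
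never enter, so our main result (Theorem~\ref{th:main}) holds for all
$k\ge 3$ with no arithmetic hypothesis.

Both ingredients are borrowed. Pyramids are the classical building block for
functions whose gradient lies in a prescribed set, see A.~Cellina \cite{Ce},
G.~Friesecke \cite{Fr} and the book \cite{DM}; there a domain is filled by
countably many pyramids with disjoint bases. The filling of a triangle in
\cite{ST} is also a pyramid, and we follow \cite{ST} in using the cylinders
around the poles of order $-k$. Patching functions by a pointwise maximum is
familiar from Perron's method. Our contribution is to observe that together
these devices settle the problem.

\medskip
Section~\ref{sec:basic} contains the definitions and the complete proof, which
relies on none of the results just quoted. In \S~\ref{sec:final} we mention
two questions that the method does not answer.

\section{Basic notions and the existence theorem}\label{sec:basic}

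\subsection{Generalities on $k$-differentials}

\begin{definition}[{\cite[Definition 11]{ST}}]
A $k$-differential has \emph{admissible singularities} if all its poles have
order at least $-k$, and at each pole of order $-k$ its leading term is
$i^ka\,z^{-k}dz^k$ with $a$ real.
\end{definition}

From now on $k\ge 3$, the differential $\Psi$ has admissible singularities,
and $X$ denotes $Y$ with the poles of order $-k$ removed. We recall the usual
normal forms, see e.g. \cite[\S~3]{BCGGM}.

\begin{LEM}\label{lm:local}
At a point where $\Psi$ has order $m$ (possibly $m=0$) there is a centered
coordinate $z$ such that $\Psi=z^mdz^k$ if $m>-k$, and
$\Psi=i^ka\,z^{-k}dz^k$ if $m=-k$.
\end{LEM}

\begin{proof}
Write $\Psi=x^m\big(\sum_{n\ge0} f_nx^n\big)^kdx^k$ with $f_0\ne0$, and put
$\mu=1+m/k$. According as $\mu>0$ or $\mu=0$, take
\[
z=x\Big(\sum_{n\ge0}\frac{\mu f_n}{n+\mu}\,x^n\Big)^{1/\mu}
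\qquad\text{or}\qquad
z=x\exp\Big(\sum_{n\ge1}\frac{f_n}{nf_0}\,x^n\Big). \qedhere
\]
\end{proof}

\noindent\emph{Discs.} Near a point $p\in X$ of order $m$, define a
$k$-valued function $W_p$ by $W_p^k=\mu^{-k}z^{m+k}$. Its branches are natural
parameters, and $|W_p|$ is single-valued. A \emph{disc} with center $p$ is a
set $\{|W_p|\le R\}$, where $R>0$ is so small that this set is a compact part
of the chart. It contains no point of $Cr_\Psi$ except possibly $p$. A
\emph{sector} is a closed part of a disc lying between two distinct radii and
having angle less than $\pi$. Each branch of $W_p$ identifies it with a convex
Euclidean sector with apex $0$.

\smallskip
\noindent\emph{Cylinders.} At the poles of order $-k$, rescale the coordinates
of Lemma~\ref{lm:local} so that the sets $\{|z|\le1\}$ are disjoint compact
parts of their charts. At each such pole put $b=|a|^{1/k}$ and
$u=s+it=-ib\log z$. Then $\{0<|z|\le1\}$ becomes the \emph{cylinder}
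$\{|s|\le\pi b,\ t\ge0\}$, with the sides $s=\pm\pi b$ identified, and on it
$\Psi=(-1)^k\sign(a)\,du^k$. For $T>0$, removing the part $\{t>T\}$ of every
cylinder from $X$ leaves a compact set, denoted by $K_T$. (If there are no
cylinders, then $K_T=Y$.)

\subsection{Recalling quasi-Strebel structures}

A \emph{broken trajectory} is a curve made of finitely many segments of
trajectories. It is \emph{closed} if it is a simple closed curve.

\begin{definition}[{\cite[Definitions 9 and 10]{ST}}]\label{def:qs}
A continuous function $\Phi:Y\setminus Cr_\Psi\to\bR$ defines a
\emph{quasi-Strebel structure} for $\Psi$ if

\smallskip
\noindent(Q1) $\Phi$ consists of finitely many pieces which are linear in
natural parameters, and wherever $\Phi$ is smooth, $d\Phi$ is a branch of
$\im\sqrt[k]{\Psi}$;

\smallskip
\noindent(Q2) its \emph{switching set}, the closure of the set where $\Phi$ is
not smooth, consists of finitely many piecewise smooth compact curves on $Y$;

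\smallskip
\noindent(Q3) the components of its level sets are broken trajectories, and
almost all components of almost all level sets are closed broken trajectories
whose lengths are bounded from above.
\end{definition}

As in \cite{ST}, exceptional components may branch or reduce to a point. We
will work with a local version of (Q1).

\begin{definition}\label{def:faceted}
A function $f$ is \emph{faceted at} $p\in X$ if some disc with center $p$ can
be cut into finitely many sectors, on each of which $f=f(p)+\im W$ for a
branch $W$ of $W_p$.
\end{definition}

Such a function is continuous near $p$. For any natural parameter $W$, the
function $\im W+\mathrm{const}$ is faceted at every point of its domain.

\begin{lemma}\label{lm:max}
If $f_1$ and $f_2$ are faceted at $p$, then so are $\max(f_1,f_2)$ and
$\min(f_1,f_2)$.
\end{lemma}

\begin{proof}
If $f_1(p)\ne f_2(p)$, then one function exceeds the other near $p$. Otherwise
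take a disc and a subdivision that serve both functions. On each sector
$f_1-f_2$ is linear and vanishes at the apex, so it changes sign across at
most one radius. Add these radii to the subdivision.
\end{proof}

On each cylinder we fix the function
\begin{equation}\label{eq:g}
g=\begin{cases}
t & \text{in case (a): } \Psi=du^k,\\
1-t & \text{in case (b): } \Psi=-du^k,\ k \text{ odd},\\
t\cos\frac{\pi}{k}-|s|\sin\frac{\pi}{k}
  & \text{in case (c): } \Psi=-du^k,\ k \text{ even}.
\end{cases}
\end{equation}
It is continuous. On the half-strip $0\le\pm s\le\pi b$ it equals
$\im W+\mathrm{const}$, where the natural parameter $W$ is $u$, $-u$ and
$e^{\mp\pi i/k}u$ respectively. Hence $g$ is faceted at every point with
$t>0$.

\subsection{Main theorem}

\begin{theorem}\label{th:main}
For each $k\ge3$, even or odd, any $k$-differential with admissible
singularities has a quasi-Strebel structure.
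\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains both parts of Theorem~\ref{th:ST}.
Admissibility is also necessary by \cite[Lemma~2]{ST}, so it is the criterion
asked for in \cite[Problem~2]{ST}.
\end{remark}

We first check that the level curves of a faceted function close up
automatically.

\begin{proposition}\label{pr:closed}
Let $\Phi:X\to\bR$ be faceted at every point, and suppose that for some $T>0$
it equals $g$ on the part $\{t\ge T\}$ of each cylinder. Then $\Phi$ defines a
quasi-Strebel structure.
\end{proposition}

\begin{proof}
Cover $K_T$ by the interiors of finitely many discs as in
Definition~\ref{def:faceted}. Their sectors and the half-strips
$\{t\ge T,\ 0\le\pm s\le\pi b\}$ are finitely many convex cells covering $X$,
and on each of them $\Phi=\im W+\mathrm{const}$. This gives (Q1). The
switching set is the union of those dividing radii across which $d\Phi$ jumps
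and, in case (c), of the two rays $s=0$ and $s=\pi b$, $t\ge T$, completed by
the pole. In the coordinate $z$ these rays form a compact segment of the real
axis. This gives (Q2).

A non-empty intersection of a level set with a cell is a point or a segment of
a trajectory. Its length is at most the diameter of the cell for a sector, and
at most $\pi b/\cos\frac\pi k$ for a half-strip. So every level set is a
finite union of such points and compact segments, and its total length is
bounded independently of the level.

Now let $c$ differ from the finitely many values of $\Phi$ at the centers of
our discs. Every point of $Cr_\Psi\cap X$ is a center, so $\{\Phi=c\}$ avoids
$Cr_\Psi$. In flat polar coordinates on the disc with center $p$ we have
$\Phi=\Phi(p)+\rho\,\varphi(\theta)$ with $\varphi$ continuous. Inside this
disc $\{\Phi=c\}$ is therefore locally the graph
$\rho=(c-\Phi(p))/\varphi(\theta)$. Where $t>T$, it is locally a graph over
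$s$ by \eqref{eq:g}. Thus $\{\Phi=c\}$ is a compact $1$-manifold without
boundary, and all its components are simple closed curves. This gives (Q3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: a pyramid over each point.} Given $p\in X$, take a disc
$D=\{|W_p|\le3\varepsilon\}$ with $0<\varepsilon<1$. On $D$ set
\[
M=\min\,\im W_p ,
\]
the minimum being taken over the $k$ values of $W_p$. The function $M$ is
faceted at $p$, because the minimizing branch changes only along the finitely
many radii where $(iW_p)^k<0$. It is faceted at the other interior points of
$D$ by Lemma~\ref{lm:max}. One of the $k$ values of $W_p$ has argument within
$\pi/k$ of $-\pi/2$. Since $k\ge3$, this yields
\begin{equation}\label{eq:cone}
-|W_p|\le M\le-|W_p|\cos\tfrac\pi k\le-\tfrac12|W_p| .
\end{equation}
Hence $h_p=\max(0,\varepsilon+M)$ vanishes for $|W_p|\ge2\varepsilon$.
Extending it by zero, we get a continuous function $h_p:X\to[0,1)$ which is
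positive at $p$ and is faceted wherever it is positive.

\smallskip
\emph{Step 2: the maximum.} Choose $T>0$ so large that on the part
$\{t\ge T\}$ of each cylinder $g>1$ in cases (a) and (c), and $g<0$ in case
(b). Finitely many of the open sets $\{h_p>0\}$, say those with
$p=p_1,\dots,p_N$, cover $K_T$. Put
\[
F=\max(h_{p_1},\dots,h_{p_N}).
\]
Then $0\le F<1$ on $X$ and $F>0$ on $K_T$. Near a point $q\in K_T$, those
$h_{p_j}$ that vanish at $q$ are smaller than $F$ and can be omitted from the
maximum. The others are faceted at $q$. By Lemma~\ref{lm:max}, $F$ is faceted
at every point of $K_T$.

\smallskip
\emph{Step 3: the cylinders.} Define
\[
\Phi=\begin{cases}
F & \text{outside the cylinders},\\
\max(F,g) & \text{on the cylinders of cases (a) and (c)},\\
\min(F,g) & \text{on the cylinders of case (b)}.
\end{cases}
\]
On the circle $t=0$ we have $g\le0<F$ in cases (a) and (c), and $F<1=g$ in
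case (b). So $\Phi=F$ near this circle. For $0<t\le T$ the function $\Phi$ is
faceted by Lemma~\ref{lm:max}, and for $t\ge T$ it equals $g$ by the choice of
$T$. Thus $\Phi$ is faceted at every point of $X$, and
Proposition~\ref{pr:closed} applies.
\end{proof}

\begin{remark}
Our switching set avoids the poles of order $-k$ except in case (c), that is,
when $k$ is even and $a<0$. In that case no switching set can avoid the pole.
Indeed, if $\Phi$ were smooth for large $t$, then $d\Phi=\im(\lambda\,du)$
there with a constant $\lambda$ satisfying $\lambda^k=-1$. Integration around
the cylinder would force $\lambda$ to be real, which is impossible for even
$k$. The proof of \cite[Lemma~2]{ST} takes the switching set to be disjoint
from these poles. Under that convention admissibility must be read with $a>0$
for even $k$, and case (c) does not occur. The proof above covers both
readings.
\end{remark}

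\begin{remark}
There is no conflict with the obstructions to tilings by triangles found in
\cite{Ke}, since the bases of our pyramids only have to cover the surface. The
assumption $k\ge3$ enters through \eqref{eq:cone}. For $k=2$ one has
$M=-|\im W_p|$, and the base of the pyramid is no longer bounded.
\end{remark}

\section{Outlook}\label{sec:final}

\noindent{\bf 1.} A finite subcover gives no control over the size of the
switching set.

\begin{problem}
For a given $\Psi$, what is the least number of straight segments in the
switching set of a quasi-Strebel structure?
\end{problem}

\noindent{\bf 2.} The structures that arise in the Heine--Stieltjes theory are
defined by functions subharmonic on $X$, see \cite[\S~3]{ST}. Pyramids are
concave, so our construction does not ensure this property.

\begin{problem}
Which $k$-differentials have a quasi-Strebel structure defined by a function
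subharmonic on $X$?
\end{problem}

\end{document}
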